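\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\pro}{\partial}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\RE}{{\rm Re}\,}
\begin{document}
\title{A Stable Magnetic Crystal in SU(2) QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct static magnetic backgrounds of pure $SU(2)$ QCD which fill
space and in which the valence gluon has a mass gap. Cho and Pak argued
that a close pair of monopole and antimonopole strings is stable, and
conjectured the same for a square crystal of such strings. We show that
their pair is unstable at every separation, and we settle the crystal
problem. The crystal has a critical spacing which depends on the relative
Aharonov-Bohm phase of the two kinds of string. It is gapped below this
spacing and unstable above it, and the critical spacing is positive exactly
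when the phase is non-trivial. We also prove that the rock-salt crystal of
$Z_2$ monopoles is gapped at every spacing. The proofs are analytic and
apply to the full gauge invariant second variation of the energy, with the
magnetic sources held fixed.
\end{abstract}
\maketitle

\section{Introduction}

The dual Meissner effect would explain the confinement of color if the QCD
vacuum were a magnetic condensate \cite{dual}. A semiclassical description
of such a vacuum needs a magnetic background which is stable, and the
simplest candidates are not. The constant field has a tachyonic gluon mode
\cite{sno}, and so does the Wu-Yang monopole \cite{brandt}.

There are several partial ways around this. A single $Z_2$ monopole, which
has half the Wu-Yang charge, is stable \cite{brandt,coleman}, and lattice
minimization indicates that a pair of them relaxes to the Abelian field
\cite{lattice}. These backgrounds are localized. The constant self-dual
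field fills space, but it contains a Euclidean electric field and has
infinitely many zero modes \cite{leut}. One can try to control the
unstable modes by their quartic interaction \cite{quartic}. One can also
give up static fields, and there is numerical evidence for the stability
of some time-periodic solutions \cite{kim}.

The closest work to ours is that of Cho and Pak \cite{cp}, who introduced
monopole strings, straight lines with a uniform magnetic charge density
$\alpha$. From a variational and numerical study they concluded that two
opposite strings at distance $a$ are stable for $\alpha a$ below about
$1/4$. They conjectured that a sufficiently dense square crystal of
strings is stable too.

The field strength of such a crystal does not determine its potential.
The holonomy around a string rotates as we move along the string, and is
trivial at a sequence of heights spaced by $1/\alpha$. The sequence of the
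antimonopole strings can be displaced from that of the monopole strings by
$\nu/\alpha$. We call $\nu$ the twist. The pair in \cite{cp} has no twist.

{\it The aim of this paper is to decide the stability of the string
crystal. We prove that for each $\nu$ there is a finite critical spacing
$a_0$ such that the valence gluon has a mass gap for $a<a_0$ and a negative
mode for $a>a_0$. For integer $\nu$ we have $a_0=0$, and in general
\begin{equation}
\alpha a_0\geq c_0\,{\rm dist}(\nu,\mathbb Z)
\label{main}
\end{equation}
with an absolute constant $c_0>0$. The untwisted pair is unstable at every
separation. The rock-salt crystal of $Z_2$ monopoles has a mass gap at every
spacing.} Thus the stability claim of \cite{cp} fails for the background
used there, while the crystal conjecture becomes true once a twist is
included. We know of no earlier proof of stability for a static periodic
background with non-zero magnetic field in this theory.

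Our method is to slice space along the level surfaces of the magnetic
scalar potential. It extends the reduction of the one-monopole problem to
a sphere \cite{brandt,coleman}, and resembles the slicing used for harmonic
maps with defects \cite{abl}. That a non-integer flux makes the angular
derivative invertible is familiar from magnetic Hardy inequalities
\cite{lw}.

In Section II we review the stability criterion. In Section III we prove
the instability of untwisted strings. In Section IV we define the crystal
and its critical spacing, in Section V we prove (\ref{main}), and in
Section VI we establish the gap. Section VII treats the $Z_2$ monopoles,
and Section VIII discusses the scope of the results.

\section{Gauge Invariant Criterion of Stability: A Review}

We set $g=1$ and use the Abelian decomposition of the gluon field
\cite{cho}. Consider a static Abelian potential $A$ whose field
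$H=\nabla\times A$ is curl-free away from a fixed set of sources. Add a
neutral fluctuation $c$ and a valence gluon $X=(X^1+iX^2)/\sqrt2$. With
$D=\nabla+iA$ the magnetic energy density is
\begin{equation}
\tfrac12|H+\nabla\times c-i\bar X\times X|^2+|(D+ic)\times X|^2 .
\end{equation}
The fluctuations are test fields, that is, smooth with compact support
disjoint from the sources. The energy has no first order variation, and
its second order variation is $\frac12\|\nabla\times c\|^2+Q(X)$, where
\begin{align}
&Q(X)=\int\big(|D\times X|^2-iH\cdot\bar X\times X\big)\,d^3x
=\langle X,\cL X\rangle,\nonumber\\
&\cL X=D\times(D\times X)+iH\times X .
\label{Q}
\end{align}
Since $D\times Df=iHf$, we have $\cL Df=0$, which expresses the gauge
invariance. For an open set $V$ we measure the distance from pure gauge by
\begin{equation}
d_V(X)=\inf\big\{\|X-Df\|_{L^2(V)}:\ f,\,Df\in L^2(V)\big\},
\end{equation}
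and write $d(X)$ when $V$ is all of space outside the sources. We call the
background {\it stable} if $Q\geq0$, and say that it has a {\it mass gap}
$m>0$ if
\begin{equation}
Q(X)\geq m^2\,d(X)^2
\label{gap}
\end{equation}
for all test fields. In the temporal gauge $\ddot X=-\cL X$, so $m$ is a
lower bound for the frequencies of the physical charged modes.

In the background Feynman gauge $\cL$ is replaced by
\begin{equation}
K=-D^2+2iH\times,\qquad \langle X,KX\rangle=Q(X)+\|D\cdot X\|^2 .
\label{K}
\end{equation}
Thus $Q\geq0$ implies $K\geq0$. Ref.~\cite{cp} studies the scalar operators
$-D^2\pm2|H|$, which do not reproduce $K$ when the direction of $H$ varies.
But $K\geq-D^2-2|H|$, so a negative mode of $K$ gives one of
$-D^2-2|H|$.

We write $x\lesssim y$ for $x\leq{\rm const}\cdot y$, and $x\asymp y$ when
this holds both ways. On any ball whose closure avoids the sources we have
\begin{equation}
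\|f\|\lesssim\|Df\| .
\label{poin}
\end{equation}
Otherwise Rellich's theorem would give $f\neq0$ with $Df=0$. Then $Hf=0$,
which is impossible because $H$ is real analytic and not identically zero.

\section{Instability of Untwisted Monopole Strings}

Consider strings parallel to the $z$-axis with densities $\alpha_s$, and
let $\rho_s$ be the distance from the string $s$. The field $H$ is
horizontal, independent of $z$, and behaves as $\alpha_s\hat\rho_s/\rho_s$
near each string. For finitely many strings it is the sum of these terms.
The potential is
\begin{equation}
A=z\,H\times\hat z+A^0,\qquad \oint_s A=-2\pi\alpha_s(z+\tau_s),
\label{pot}
\end{equation}
where $A^0$ is a curl-free planar field which fixes the offsets $\tau_s$.
We call the strings untwisted if $A^0=0$ in some gauge.

{\it Every finite or doubly periodic array of untwisted strings is
unstable.} The reason is that the potential is trivial on the plane $z=0$,
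so that a fluctuation concentrated on this plane costs almost no energy.

We first take a finite array. For real $Z$ we have
\begin{equation}
Q(Z\hat z)=\int\big(|\nabla_\perp Z|^2+z^2|H|^2Z^2\big)\,d^3x .
\label{kink}
\end{equation}
Let $\chi$ be smooth, supported in $(-2,2)$ and equal to one on $[-1,1]$.
For large $L$ the cutoff $\chi_L=\prod_s\chi(L^{-1}\ln\rho_s)$ obeys
\begin{equation}
\int|\nabla\chi_L|^2d^2x\lesssim L^{-1},\qquad
\int|H|^2\chi_L^2\,d^2x\lesssim L .
\end{equation}
Let $\eta$ be supported in $(1,2)$ with integral one, and put
$Z_L=L\eta(Lz)\chi_L$. Then $Q(Z_L\hat z)\lesssim1$. The functions with
$L=2^k$ have disjoint supports, so their average $Z^{(j)}$ over
$j<k\leq2j$ satisfies $Q(Z^{(j)}\hat z)\lesssim1/j$.

Now take a test field $\xi$ which equals $iw(x,y)H\times\hat z$ near $z=0$,
with $w\geq0$ and $w\not\equiv0$. Near $z=0$ the curl $D\times\xi$ is
vertical, so that $(\cL\xi)_z=w|H|^2$. For large $j$ and real $p$ this gives
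\begin{equation}
Q(Z^{(j)}\hat z-p\,\xi)=O(1/j)-2p\int w|H|^2d^2x+p^2Q(\xi).
\end{equation}
This is negative if we choose first $p>0$ small and then $j$ large.

For a periodic array we keep only the short distance part of the cutoff,
take $w$ periodic, and integrate over one period. We obtain a periodic $X$
with negative $Q$ per period. Multiplying it by a horizontal cutoff of
scale $R$ gives a test field with $Q=-(\gamma+o(1))R^2$, $\gamma>0$. This
completes the proof.

The pair has a second instability, far from the strings, which appears
even in the scalar operator of \cite{cp}. Put the densities $\pm\alpha$ at
$(\pm a/2,0)$ and let $\epsilon=\alpha a$. In cylindrical coordinates, for
$\rho>a$, we can gauge transform the potential to $A=\theta\hat z$ with
\begin{align}
&\theta=\frac{\epsilon\sin\phi}{\rho}+O(\rho^{-3}),\qquad
H=\frac{\epsilon}{\rho^2}\,\hat e\times\hat z+O(\rho^{-4}),\nonumber\\
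&\hat e=(-\sin2\phi,\cos2\phi,0).
\end{align}
Take $X=R(\rho)F(\phi)w(z)(c_1\hat z+ic_2\hat e)$ with all factors real,
$F$ and $w$ normalized, and $c_1^2+c_2^2=1$. Then
\begin{align}
&\langle X,KX\rangle=\int\Big[(\rho R')^2+\big(\kappa+O(\rho^{-2})\big)R^2\Big]
\frac{d\rho}{\rho}+\|w'\|^2\int R^2\rho\,d\rho,\nonumber\\
&\kappa=\mu c_1^2+(\mu+4)c_2^2-4\epsilon c_1c_2,\qquad
\mu=\int(F'^2+\epsilon^2\sin^2\phi\,F^2)\,d\phi .
\end{align}
A constant $F$ gives $\mu=\epsilon^2/2$, and
$F\propto e^{\epsilon\cos\phi}$ gives
$\mu=\epsilon\int\cos\phi\,F^2d\phi<\epsilon$. With the better of the two,
the determinant of the form $\kappa$ is
$\mu^2+4\mu-4\epsilon^2\leq-\epsilon^2$. So we can arrange $\kappa<0$.
Then $\langle X,KX\rangle<0$ if $R$ is spread over a long and distant
interval of $\ln\rho$ and $w$ is wide enough. Using disjoint intervals we
find that {\it $K$ and $-D^2-2|H|$ have infinitely many negative modes at
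every separation.} The variational estimate of \cite{cp} does not exclude
them, because it bounds the spectrum only from above.

\section{Monopole String Crystal and Its Critical Spacing}

Divide the $xy$-plane into square cells of side $a$, and put a string at
the center of each, with densities $\pm\alpha$ in a checkerboard pattern.
Then $H=-\nabla\Phi$, where in each cell $\Phi$ is $\pm2\pi\alpha$ times the
Dirichlet Green function with pole at the center. By Schwarz reflection
$\Phi$ is harmonic away from the strings. We take $\tau_s=0$ for the
monopole strings and $\tau_s=\nu/\alpha$ for the antimonopole strings. For
integer $\nu$ the crystal is untwisted.

Measure $x,y$ in units of $a$ and $z$ in units of $1/\alpha$, treating $X$
as a one-form. This sets $\alpha=a=1$ in the background. With
$\epsilon=\alpha a$, the original $Q$ and $\|X\|^2$ become
$\alpha Q_\epsilon$ and
$\alpha^{-1}(\|X_\perp\|^2+\epsilon^2\|X_z\|^2)$, where
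\begin{equation}
Q_\epsilon=\int\big(\epsilon^{-2}|(D\times X)_z|^2+|(D\times X)_\perp|^2
-iH\cdot\bar X\times X\big)\,d^3x .
\label{Qeps}
\end{equation}
This is non-increasing and continuous in $\epsilon$. So there is a critical
value $\epsilon_0=\alpha a_0\in[0,\infty]$ such that the crystal is stable
exactly for $\epsilon\leq\epsilon_0$. By Section III, $\epsilon_0=0$ for
integer $\nu$.

In a cell $\Omega$ we use $t=|\Phi|$ and the conjugate angle $\phi$ defined
by $\nabla\phi=\hat z\times H$. They map the cell conformally onto the
half-cylinder $t>0$, with the string at $t=\infty$. Let $h=|H|$. Then
$d^2x=h^{-2}dt\,d\phi$, $h\asymp e^t$ for $t\geq1$, and $h$ vanishes only at
the corners. After a $z$-independent gauge transformation the potential
in the cell is $-(z+\tau)d\phi$. Define
\begin{equation}
\zeta=iD_\phi=z+\tau+i\pro_\phi,\qquad [\pro_z,\zeta]=1 .
\end{equation}
On the Fourier mode $e^{i\ell\phi}$ it is the coordinate
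$\zeta=z+\tau-\ell$. Write $X=T\,dt-iY\,d\phi+Z\,dz$. Up to phases the
components of the curl are
\begin{equation}
u=\zeta Z-\pro_zY,\qquad v=\pro_tZ-\pro_zT,\qquad b=\pro_tY-\zeta T .
\label{uvb}
\end{equation}
A gauge transformation adds $(\pro_tf,\zeta f,\pro_zf)$ to $(T,Y,Z)$. It
changes $u$ by $-f$ and leaves $v$ and $b$ invariant. Substitution in
(\ref{Qeps}) gives, for cells of either sign,
\begin{align}
&Q_\epsilon=2\pi\sum_\Omega\int_0^\infty
\big(q+\|v\|^2+\epsilon^{-2}\|hb\|^2\big)\,dt,\nonumber\\
&q=\|u\|^2+2\RE\langle Y,Z\rangle .
\label{slice}
\end{align}
Here norms at fixed $t$ use the measure $d\phi\,dz/2\pi$. An integration by
parts shows that $q$ is gauge invariant.

Consider a single mode with $T=0$ and $Y=-Z=F(t)e^{-\zeta^2/2}$. It has
$u=0$ and $q+\|v\|^2=\sqrt\pi(F'^2-2F^2)$. Taking $F$ slowly varying,
truncating the Gaussian, and letting $\epsilon$ be large, we get
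$Q_\epsilon<0$. So $\epsilon_0$ is finite.

\section{A Stable Magnetic Background: Twisted Monopole String Crystal}

Let $\delta={\rm dist}(\nu,\mathbb Z)>0$ and $\epsilon\leq\delta$. In this
section all implied constants are absolute. We first isolate the part of
$q$ which can be negative. For each Fourier mode put
\begin{equation}
M_\ell=Y_\ell\big|_{\zeta=0},\qquad I_\ell=\int Z_\ell\,d\zeta,\qquad
f_\ell=\frac{Y_\ell-M_\ell}{\zeta},
\end{equation}
and let $\tilde Z=Z-\pro_zf$ and $\tilde u=u+f=\zeta\tilde Z$. Direct
expansion gives
\begin{equation}
|u_\ell|^2+2\RE\bar Y_\ell Z_\ell=|\tilde u_\ell|^2
+2\RE\bar M_\ell\tilde Z_\ell
+\pro_\zeta\big(\zeta|f_\ell|^2+2\RE\bar M_\ell f_\ell\big).
\end{equation}
Since $f_\ell=O(1/\zeta)$, we have $\int\tilde Z_\ell\,d\zeta=I_\ell$ and
\begin{equation}
q=\|\tilde u\|^2+2\RE\sum_\ell\bar M_\ell I_\ell .
\label{qid}
\end{equation}
Define
\begin{equation}
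n(t)^2=\|\tilde u\|^2+\|v\|^2+\epsilon^{-2}\|hb\|^2,\qquad
\cN_\Omega^2=\int_0^\infty n^2dt .
\end{equation}
For a test field, $M_\ell$ and $I_\ell$ are bounded and vanish at large
$t$, and only finitely many $M_\ell$ are non-zero. So $\cN_\Omega$ is finite.
We write $|M|$ for $(\sum_\ell|M_\ell|^2)^{1/2}$, and likewise for other
sequences. We will show that a dense crystal forces $M$ to be small, and
that the twist bounds $I$.

\subsection{Bound on $M$}

The combination $G_\ell=\zeta u_\ell+Y_\ell=\zeta\tilde u_\ell+M_\ell$
satisfies, by (\ref{uvb}),
\begin{equation}
\pro_tG_\ell=\zeta^2v_\ell+b_\ell-\zeta\pro_\zeta b_\ell .
\end{equation}
Fix a smooth $\chi$ supported in $(-\frac12,\frac12)$ with integral one. Put
\begin{equation}
L=e^t/\epsilon,\qquad \chi_L=L\chi(L\zeta),\qquad
\kappa_L=\pro_t\chi_L=\pro_\zeta(\zeta\chi_L),
\end{equation}
and $\tilde M_\ell=\int G_\ell\chi_L\,d\zeta$. The Schwarz inequality gives
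$|M-\tilde M|\lesssim L^{-1/2}n$. Since $\kappa_L$ has integral zero,
\begin{equation}
\pro_t\tilde M_\ell=\int\big[\zeta^2v_\ell\chi_L+\zeta\tilde u_\ell\kappa_L
+b_\ell(\chi_L+\kappa_L)\big]d\zeta .
\label{dM}
\end{equation}
The first two terms contribute $\lesssim L^{-1/2}n$ to $|\pro_t\tilde M|$.
For the last we notice that the windows $|z+\tau-\ell|<\frac12$ are
disjoint, and that
\begin{equation}
|b_\ell(z)|^2\leq\sigma(t)\int|hb|^2\frac{d\phi}{2\pi},\qquad
\sigma(t)=\int h^{-2}\frac{d\phi}{2\pi}.
\end{equation}
So it contributes $\lesssim L^{1/2}\sigma^{1/2}\epsilon\,n$, and
\begin{equation}
|\pro_t\tilde M|\lesssim
\epsilon^{1/2}\big(e^{-t/2}+e^{t/2}\sigma^{1/2}\big)\,n .
\end{equation}
Now $2\pi\int_0^\infty\sigma\,dt$ is the area of the cell, and
$\sigma\lesssim e^{-2t}$ for $t\geq1$. Hence
$\int_t^\infty e^{t'}\sigma\,dt'\lesssim e^{-t}$ for all $t>0$. Integrating
from $t=\infty$, where $\tilde M$ vanishes, we obtain
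\begin{equation}
|M(t)|\lesssim\epsilon^{1/2}e^{-t/2}\big(\cN_\Omega+n(t)\big).
\label{Mbound}
\end{equation}

\subsection{Bound on $I$}

The quantity $\Gamma=Z+\pro_zu=\tilde Z+\pro_z\tilde u$ is local and gauge
invariant. From (\ref{uvb}) we get $\pro_tu=\zeta v-\pro_zb-T$, and so
\begin{equation}
\pro_t\Gamma=v+\pro_z(\zeta v-\pro_zb).
\label{dGamma}
\end{equation}
We use this to carry information from $\Omega$ to an adjacent cell
$\Omega'$.

Choose a smooth $\psi(\phi)$ of mean one, supported on field lines which
cross the common side away from its ends. These lines form a tube joining
the two strings, and $h\gtrsim1$ on it. The coordinates $t,\phi$ continue
smoothly along the tube, with $t<0$ in $\Omega'$, and (\ref{dGamma}) holds
throughout. The gauges of the two cells differ there by a phase depending
only on $\phi$. Let $\eta$ be a fixed smooth function supported in
$(-\frac12,\frac12)$ with $\eta(0)=1$, and put
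\begin{equation}
\eta_\ell=e^{i\ell\phi}\psi(\phi)\,\eta\Big(\frac{z+\tau-\ell}{\delta}\Big),
\qquad
\Lambda_\ell(t)=\langle\eta_\ell,\Gamma\rangle
=\langle\eta_\ell,\tilde Z\rangle-\langle\pro_z\eta_\ell,\tilde u\rangle .
\end{equation}
The $\eta_\ell$ have disjoint supports in $z$. Uniformly in $\ell$ we have
$\|\pro_z^k\eta_\ell\|\lesssim\delta^{1/2-k}$ for $k\leq2$, and
$\|\zeta\pro_z\eta_\ell\|\lesssim\delta^{-1/2}$. This gives three estimates.

First, on the tube the norm of $b$ is $\lesssim\epsilon n\leq\delta n$. So
(\ref{dGamma}) gives $|\pro_t\Lambda|\lesssim\delta^{-1/2}n$ in both cells.

Second, in $\Omega'$ the twist implies that every Fourier mode has
$|\zeta|\geq\delta/2$ on the support of $\eta_\ell$. Since
$\tilde Z=\tilde u/\zeta$, we get $|\Lambda|\lesssim\delta^{-1/2}n$ in
$\Omega'$. This is the only use of the twist.

Third, in $\Omega$ every mode other than $\ell$ has $|\zeta|\geq\frac12$ on
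that support, and is bounded by $\tilde u$ in the same way. The mode $\ell$
contributes to $\langle\eta_\ell,\tilde Z\rangle$ the amount
\begin{equation}
\int\eta(\zeta/\delta)\tilde Z_\ell\,d\zeta
=I_\ell-\int\frac{1-\eta(\zeta/\delta)}{\zeta}\,\tilde u_\ell\,d\zeta ,
\label{Iavg}
\end{equation}
and the last integral is $\lesssim\delta^{-1/2}\|\tilde u_\ell\|$. Hence
$|\Lambda-I|\lesssim\delta^{-1/2}n$ in $\Omega$.

We integrate $\pro_t\Lambda$ from a level $t'\in(-1,0)$ to a level $t>0$,
and average over $t'$. The three estimates give
\begin{equation}
|I(t)|\lesssim\delta^{-1/2}
\Big[n(t)+(1+t)^{1/2}\big(\cN_\Omega+\cN_{\Omega'}\big)\Big].
\label{Ibound}
\end{equation}

\subsection{Stability}

Multiplying (\ref{Mbound}) by (\ref{Ibound}) we have
\begin{equation}
\int_0^\infty|M||I|\,dt\lesssim
(\epsilon/\delta)^{1/2}\big(\cN_\Omega^2+\cN_{\Omega'}^2\big).
\label{cross}
\end{equation}
Each cell occurs as $\Omega'$ at most four times. So by (\ref{slice}) and
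(\ref{qid}) there is an absolute $c_0>0$ such that
\begin{equation}
Q_\epsilon\geq\pi\sum_\Omega\cN_\Omega^2\qquad(\epsilon\leq c_0\delta).
\label{coercive}
\end{equation}
This proves (\ref{main}). Notice that the offsets need not be periodic.
The same proof gives stability whenever each string has a nearest neighbor
whose offset differs from its own by at least $\delta/\alpha$ modulo
$1/\alpha$.

\section{Mass Gap of the Valence Gluon}

We now reduce the gap to an estimate near the sources, and then verify
that estimate for the string crystal. From here on the implied constants
may depend on the background.

\subsection{A sufficient condition}

{\it Suppose that a stable background is periodic up to gauge under a
three-dimensional lattice, and that the zeros of $H$ lie on a locally
finite family of lines. Suppose that on a periodic neighborhood $U$ of the
sources
\begin{equation}
\|f\|_{L^2(U)}\lesssim\|Df\|_{L^2(U)},\qquad d_U(X)^2\lesssim Q(X)
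\label{core}
\end{equation}
for all $f\in L^2(U)$ and all test fields $X$. Then the background has a
mass gap, and $K$ and $-D^2$ have positive lower bounds.}

To prove this, cover the complement of $U$ by a periodic, locally finite
family of balls $V$ whose closures avoid the sources. For each $V$ choose,
periodically, a bounded connected open set $V'$ whose closure avoids the
sources and which contains the closures of $V$ and of a ball $O\subset U$.
By (\ref{poin}) and (\ref{core}), $\|f\|\lesssim\|Df\|$ holds on all of space.
This is the bound on $-D^2$, and it shows that the infima defining $d$,
$d_U$ and $d_V$ are attained.

The first step is to glue the local gauges. Let $f_i$ be the minimizers on
$U$ and on the balls $V$. Let $\chi_i$ be a periodic partition of unity
subordinate to these sets. For $f=\sum_i\chi_if_i$ we have
\begin{equation}
X-Df=\sum_i\chi_i(X-Df_i)-\sum_{i,j}\chi_j\nabla\chi_i\,(f_i-f_j).
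\end{equation}
The support of $\chi_j\nabla\chi_i$ stays away from the sources. We cover it
periodically by balls lying in both sets, and apply (\ref{poin}) to
$f_i-f_j$, with $D(f_i-f_j)=(X-Df_j)-(X-Df_i)$. This gives
\begin{equation}
d(X)^2\lesssim d_U(X)^2+\sum_Vd_V(X)^2 .
\label{glue}
\end{equation}

The second step is a local estimate. For every $\gamma>0$ there is
$C_\gamma$ such that all smooth $W\in L^2(V')$ obey
\begin{equation}
d_V(W)^2\leq\gamma\|W\|^2_{L^2(V')}
+C_\gamma\big(\|KW\|^2_{H^{-1}(V')}+d_O(W)^2\big).
\label{local}
\end{equation}
If not, there are $W_j$ of norm one with $d_V(W_j)^2>\gamma$,
$KW_j\to0$ in $H^{-1}(V')$, and $d_O(W_j)\to0$. By interior elliptic
estimates and Rellich's theorem, a subsequence converges in
$L^2_{\rm loc}(V')$ to a solution of $KW=0$ with $W=Df$ on $O$. In local
analytic gauges $K$ is elliptic with analytic coefficients, so $W$ is real
analytic \cite{morrey}. On $O$ we have
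\begin{equation}
f=\frac{H\cdot D\times W}{i|H|^2}.
\end{equation}
We use this to define $f$ wherever $H\neq0$ in $V'$. After clearing
denominators, $Df=W$ is an analytic identity, so it holds there too. Now
$W$ is bounded on $V$ and $|\nabla|f||\leq|W|$. A ball with finitely many
lines removed is connected by paths of bounded length. Hence $f$ is
bounded, and then Lipschitz in a smooth gauge, so it extends across the
lines. Thus $d_V(W)=0$, a contradiction. By periodicity $C_\gamma$ can be
taken independent of $V$.

Finally, let $W=X-Dg$ realize $d(X)$. Then $D\cdot W=0$, so $W$ is smooth
away from the sources and $KW=\cL W=\cL X$. Also $d_V(W)=d_V(X)$ and
$d_O(W)=d_O(X)$. Let $\xi=\sum\xi_V$ be a finite sum of test fields supported
in the sets $V'$, which have bounded overlap. Since $Q\geq0$,
\begin{equation}
|\langle\xi,\cL X\rangle|^2\leq Q(\xi)Q(X)
\lesssim Q(X)\sum_V\|\xi_V\|^2_{H^1}.
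\end{equation}
By duality $\sum_V\|KW\|^2_{H^{-1}(V')}\lesssim Q(X)$. Bounded overlap also
gives $\sum_Vd_O(X)^2\lesssim d_U(X)^2$. Inserting (\ref{local}) in
(\ref{glue}) and using (\ref{core}), we find
\begin{equation}
d(X)^2\lesssim\gamma\,d(X)^2+(1+C_\gamma)Q(X).
\end{equation}
A small $\gamma$ gives (\ref{gap}). Moreover
$\|Dg\|^2=-\langle g,D\cdot X\rangle$, so $\|Dg\|\lesssim\|D\cdot X\|$. With
(\ref{K}) this gives
$\|X\|^2=d(X)^2+\|Dg\|^2\lesssim\langle X,KX\rangle$, as claimed.

\subsection{The string crystal}

Translations which preserve the checkerboard, and the shift of $z$ by
$1/\alpha$, preserve $H$ and all holonomies. So the crystal is periodic up to
gauge. Fix $\epsilon=\epsilon_1=c_0\delta$, and let $U$ be the union of the
regions $t>1$. With $\lambda=e^t$, the norm in each such region is
\begin{equation}
\|X\|^2\asymp\int_1^\infty\big(\|T\|^2+\lambda^{-1}\|(Y,Z)\|_\lambda^2\big)dt,
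\qquad \|(Y,Z)\|_\lambda^2=\lambda\|Y\|^2+\lambda^{-1}\|Z\|^2 .
\label{norm}
\end{equation}
On each mode ${\cal H}=\lambda\zeta^2-\lambda^{-1}\pro_\zeta^2$ is an
oscillator with spectrum $1,3,5,\dots$. Hence
\begin{equation}
\|(\zeta f,\pro_zf)\|_\lambda\geq\|f\| ,
\label{osc}
\end{equation}
which gives the first inequality in (\ref{core}).

For the second, we solve ${\cal H}f=\lambda\zeta Y-\lambda^{-1}\pro_zZ$ at
each $t$ and subtract $Df$. The solution is square integrable and vanishes
at large $t$. In the new gauge
\begin{equation}
\lambda\zeta Y-\lambda^{-1}\pro_zZ=0 .
\label{gauge}
\end{equation}
Adding the squared norm of (\ref{gauge}) to $q$ and integrating by parts,
we get
\begin{equation}
q=\langle x_+,({\cal H}+2)x_+\rangle+\langle x_-,({\cal H}-2)x_-\rangle,
\qquad x_\pm=\frac{\lambda^{1/2}Y\pm\lambda^{-1/2}Z}{\sqrt2}.
\end{equation}
Therefore
\begin{equation}
\|(Y,Z)\|_\lambda^2\leq q+2|\beta|^2,\qquad
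\beta_\ell=(\lambda/\pi)^{1/4}\int e^{-\lambda\zeta^2/2}x_{-,\ell}\,d\zeta .
\end{equation}
An integration by parts shows that $\beta_\ell$ is gauge invariant. So we
may evaluate it on $(M_\ell,\tilde Z_\ell)$, treating the $\tilde Z_\ell$ term
as in (\ref{Iavg}). This gives
\begin{equation}
|\beta|\lesssim\lambda^{1/4}|M|+\lambda^{-1/4}|I|+n .
\end{equation}
By (\ref{qid}) and (\ref{Mbound}), (\ref{Ibound}), (\ref{cross}), we conclude
that
$\int_1^\infty\|(Y,Z)\|_\lambda^2dt\lesssim\cN_\Omega^2+\cN_{\Omega'}^2$.

It remains to bound $T$. By (\ref{uvb}),
$(\zeta T,\pro_zT)=\pro_t(Y,Z)-(b,v)$. The $t$-derivative of (\ref{gauge})
shows that $\pro_t(Y,Z)+(Y,-Z)$ is orthogonal to $(\zeta T,\pro_zT)$ in the
$\lambda$-product. With (\ref{osc}) and $h\asymp\lambda$ this gives
\begin{equation}
\|T\|\leq\|(Y,Z)\|_\lambda+\|(b,v)\|_\lambda\lesssim\|(Y,Z)\|_\lambda+n .
\end{equation}
Summing (\ref{norm}) over the cells and using (\ref{coercive}), we obtain
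$d_U(X)^2\lesssim Q(X)$. So the crystal has a gap at $\epsilon_1$.

For $\epsilon_1<\epsilon<\epsilon_0$, the form $Q_\epsilon$ is a convex
combination of $Q_{\epsilon_1}$ and $Q_{\epsilon_0}\geq0$, with positive
weight on the first. The norms at different $\epsilon$ are equivalent, so
the gap persists. For $\epsilon<\epsilon_1$ the form increases and the
rescaled norm decreases, so the best value of $m/\alpha$ can only grow.
Thus {\it the twisted crystal has a mass gap for every $a<a_0$, and
$m/\alpha$ stays bounded below as $a\to0$.} In both ranges (\ref{core})
continues to hold, so $K$ and $-D^2$ are gapped as well.

\section{A Stable Monopole-Antimonopole Crystal}

The same criterion applies to point sources. Divide space into cubes of
side $a$, and put alternating monopoles of flux $\pm2\pi$ at their centers.
These are $Z_2$ monopoles, or static 't Hooft lines \cite{thooft}, and their
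Dirac strings are invisible to gluons. We have $H=-\nabla\Phi$, where in each
cube $\Phi$ is $\pm2\pi$ times the Dirichlet Green function. The space
outside the monopoles is simply connected, so $H$ fixes the potential up
to gauge. By scaling we set $a=1$, and by reflection we need only consider
a positive cube.

Shrinking the cube about its center decreases the Green function. So
$r\Phi$ is non-increasing along rays from the center, and $H\neq0$ inside
the cube. By Hopf's lemma $H\neq0$ on the open faces too. We use as
coordinates $s=1/(2\Phi)$ and the direction $\Theta\in S^2$ in which the field
line leaves the monopole. Since $\Phi-1/(2r)$ is smooth, these are smooth
functions of polar coordinates up to $r=0$. On $U=\{s<1\}$ the Euclidean
metric is therefore comparable to the cone metric over the unit sphere
with radius $s$.

Flux is conserved along field lines. So the flux element on every level
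surface is $\frac12d\Theta$, with $d\Theta$ the round area element, and we
can take $A$ to be the standard $s$-independent potential of charge
$\frac12$. Write $X=Z\,ds+Y$, where $Y$ is a one-form on the sphere, and let
$*$ be its Hodge star. With $\hat H=H/|H|$ we have
\begin{equation}
d^3x=\frac{|d\Phi|\,d\Theta}{2|H|^2},\qquad
\hat H\cdot D\times X=2|H|\,{*DY},\qquad
H\cdot\bar X\times X=2|H|^2\,{*(\bar Y\wedge Y)} .
\end{equation}
The contribution of the cube to (\ref{Q}) becomes
\begin{align}
&Q_\Omega=\int_\Omega|\hat H\times(D\times X)|^2d^3x
+\int_0^\infty q(Y)\frac{ds}{s^2},\nonumber\\
&q(Y)=\int_{S^2}\Big(|{*DY}|^2-\frac i2\,{*(\bar Y\wedge Y)}\Big)d\Theta .
\label{cube}
\end{align}
The shape of the level surfaces has dropped out of $q$, which is the
one-monopole form of \cite{brandt,coleman}. Both terms are gauge invariant,
the first because $D\times Df$ is parallel to $H$, and the second by an
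integration by parts.

The lowest eigenvalue of the covariant Laplacian of charge $k$ on the unit
sphere is $|k|$ \cite{wy}. So we can choose the gauge on each sphere to make
$Y$ divergence-free. The Weitzenb\"ock formula then reads
\begin{equation}
q(Y)=\int_{S^2}\big(|\nabla Y|^2+|Y|^2-i\,{*(\bar Y\wedge Y)}\big)d\Theta
\geq\|\nabla Y\|^2\geq\tfrac12\|Y\|^2 ,
\end{equation}
where $\nabla$ is the full covariant derivative. The last step holds
because the two helicities have charges $\frac12\pm1$. In particular $Q\geq0$.

On $U$ the first term of (\ref{cube}) is comparable to
$\int_0^1\|\pro_sY-DZ\|^2ds$, with norms and $D$ taken on the sphere. Since
$\pro_sY$ is divergence-free, it is orthogonal to $DZ$. Using
$\|DZ\|^2\geq\frac12\|Z\|^2$ we get
\begin{equation}
\|X\|^2_{L^2(U)}\asymp\int_0^1\big(s^2\|Z\|^2+\|Y\|^2\big)ds\lesssim Q_\Omega .
\end{equation}
Summed over the cubes, this is the second inequality in (\ref{core}). The
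first follows from the same bound on the scalar Laplacian. By Section VI,
{\it the rock-salt crystal of $Z_2$ monopoles has a mass gap $m=c_1/a$ at
every spacing, with an absolute constant $c_1>0$.}

\section{Conclusions}

We have obtained two static magnetic backgrounds of $SU(2)$ QCD which fill
space and have no negative mode: the twisted string crystal below its
critical spacing, and the rock-salt crystal of $Z_2$ monopoles. In both, the
valence gluon and ghost operators are bounded below by a positive
constant. So their determinants contain no tachyonic or zero modes, and no
prescription for removing such modes is needed.

The string crystal also shows that the field strength alone does not decide
stability. Twisted and untwisted crystals have the same $H$. The first is
gapped when it is dense enough, while the second is unstable at every
spacing, as is the pair of \cite{cp}.

These results concern the second variation around fixed sources. As for the
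strings of \cite{cp}, the classical energy diverges at the cores, and we
have not addressed the motion of the sources. The neutral gluon remains
massless at this order. We have not computed $c_0$, $c_1$ or the function
$a_0(\nu)$. Our stability proof does not cover a single twisted pair, because
(\ref{Mbound}) uses the finite area of the cell. Whether the dynamics of
QCD favors either crystal, and whether it would then confine color, remains
open.

\begin{thebibliography}{99}
\bibitem{dual} Y. Nambu, Phys. Rev. {\bf D10}, 4262 (1974);
S. Mandelstam, Phys. Rep. {\bf 23C}, 245 (1976);
G. 't Hooft, Nucl. Phys. {\bf B190}, 455 (1981).
\bibitem{sno} G. K. Savvidy, Phys. Lett. {\bf B71}, 133 (1977);
N. K. Nielsen and P. Olesen, Nucl. Phys. {\bf B144}, 376 (1978).
\bibitem{brandt} R. A. Brandt and F. Neri, Nucl. Phys. {\bf B161}, 253 (1979).
\bibitem{coleman} S. Coleman, in {\it The Unity of the Fundamental
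Interactions}, edited by A. Zichichi (Plenum) 1983. For a review see
P.-M. Zhang, P. A. Horvathy, and J. Rawnsley, arXiv:1102.1940.
\bibitem{lattice} Ch. Hoelbling, C. Rebbi, and V. A. Rubakov,
hep-lat/0003010; M. N. Chernodub, F. V. Gubarev, M. I. Polikarpov, and
V. I. Zakharov, hep-th/0003138.
\bibitem{leut} H. Leutwyler, Nucl. Phys. {\bf B179}, 129 (1981).
\bibitem{quartic} J. Ambj\o rn and P. Olesen, Nucl. Phys. {\bf B170}, 265
(1980); G. Savvidy, arXiv:2203.14656.
\bibitem{kim} Y. Kim, B.-H. Lee, D. G. Pak, C. Park, and T. Tsukioka,
arXiv:1607.02083.
\bibitem{cp} Y. M. Cho and D. G. Pak, {\it A Stable Magnetic Background in
SU(2) QCD}, hep-th/0510201; see also hep-th/0510140.
\bibitem{abl} F. Almgren, W. Browder, and E. H. Lieb, Lecture Notes in
Math. {\bf 1306}, 1 (1988).
\bibitem{lw} A. Laptev and T. Weidl, Oper. Theory Adv. Appl. {\bf 108}, 299
(1999).
\bibitem{cho} Y. M. Cho, Phys. Rev. {\bf D21}, 1080 (1980);
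Phys. Rev. {\bf D23}, 2415 (1981).
\bibitem{morrey} C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math.
{\bf 10}, 271 (1957).
\bibitem{thooft} G. 't Hooft, Nucl. Phys. {\bf B138}, 1 (1978).
\bibitem{wy} T. T. Wu and C. N. Yang, Nucl. Phys. {\bf B107}, 365 (1976).
\end{thebibliography}
\end{document}
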